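\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}

\title[Concavity and conjugation-invariant word norms]{A concavity proof that
the stable conjugation-invariant word norm is rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Jaspars's theorem on the rationality of
the stable conjugation-invariant word norm in free groups and virtually free
Coxeter groups. A concavity inequality, obtained from the pigeonhole principle,
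replaces Parikh's theorem and the theory of semilinear sets.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{conjugation-invariant norm} on a group $G$ is a subadditive function
$\nu\colon G\to[0,\infty)$ which is constant on conjugacy classes and vanishes
exactly at the identity. Its \emph{stabilisation} is the function
$g\mapsto\lim_{k\to\infty}\nu(g^k)/k$. A symmetric generating set $S$ of $G$
provides an example: the \emph{conjugation-invariant word norm} $\|g\|_S$ is
the least number of conjugates of elements of $S$ whose product is $g$
\cite{BGKM}. For the standard generators of a Coxeter group, this is the
reflection length.

It is natural to ask when a stabilised norm takes only rational values. For
commutator length, Calegari \cite{Calegari} proved that it does in free groups,
while Zhuang \cite{Zhuang} found irrational values in finitely presented
groups. Avery and Chen \cite{AC} proved rationality for torsion length in free
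products of finite groups. Fournier-Facio, Lotz and Marquis \cite{FLM} ask the
question for reflection length in an arbitrary Coxeter group. Our aim is to give
a simpler proof of the following result of Jaspars.

\begin{theorem}[{\cite[Theorem 1.1]{Jaspars}}]\label{T:main}
Let $G$ be a free group with basis $X$, or a virtually free Coxeter group with
standard generating set $X$. Put $S=X^{\pm1}$, let $g_1,\dots,g_n\in G$, and
write $a_k=\|g_1^k\cdots g_n^k\|_S$. Then there are integers $m\geq1$ and
$d\geq0$ such that
\[
a_{k+m}=a_k+d\qquad\text{for all large }k.
\]
In particular, $\lim_{k\to\infty}a_k/k$ exists and equals $d/m\in\Q$.
\end{theorem}

Jaspars deduces this from a more general statement about deleting letters from
a word until it lies in a given context-free language. We follow him in this
reduction, and prove the general statement too (Theorem~\ref{T:CFL}). His proof
of it describes all possible deletions at once. It uses closure properties of
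context-free languages, Parikh's theorem \cite{Parikh}, the closure of semilinear
sets under intersection, and an analysis of the lower envelopes of semilinear
sets based on the Frobenius coin problem.

We use none of these results. We look at just one optimal deletion for each $k$,
and prove that for some fixed $m$,
\begin{equation}\label{E:concave}
a_{k-m}+a_{k+m}\leq 2a_k\qquad\text{for all large }k.
\end{equation}
This is enough, since a concave sequence of non-negative integers is eventually
arithmetic. To obtain \eqref{E:concave}, we encode the deletion by a tree and
count its vertices of each kind. The pigeonhole principle shows that the vector
of counts is the midpoint of two others, which encode deletions for the
exponents $k-m$ and $k+m$. The number of deleted letters is linear in the counts,
and the inequality follows.

\begin{example}
In the free group on $a$ and $b$, one has $\|[a,b]^k\|_S=2\lfloor k/2\rfloor+2$
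for $k\geq1$ \cite[Examples 1.3]{Jaspars}. Here \eqref{E:concave} holds with
$m=2$, but with $m=1$ it fails at every odd $k\geq3$.
\end{example}

Counting pieces subject to linear equations is also the method of
\cite{Calegari,AC}, and periodicity in the optimal values of integer programs
goes back to Gomory \cite{Gomory}. Other borrowed ideas are credited where they
occur. The new step is the route through Proposition~\ref{P:midpoint} and
\eqref{E:concave}. Section~\ref{S:groups} contains only the two known facts
about groups on which \cite{Jaspars} also relies, with proofs for completeness.

\section{Concave sequences}

Throughout, $\N=\{0,1,2,\dots\}$. The next definition restates the one in
\cite{Jaspars}.

\begin{defn}
A sequence $(a_k)_k$ in $\N\cup\{\infty\}$ is \emph{uniformly semi-arithmetic},
with \emph{period} $m\geq1$ and \emph{difference} $d\in\N$, if $a_{k+m}=a_k+d$
for all large $k$.
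\end{defn}

If such a sequence is eventually finite, then $a_k-kd/m$ is eventually periodic,
and so $a_k/k\to d/m$.

\begin{lemma}\label{L:concave}
Let $m\geq1$ and $D\geq0$ be integers. Suppose that, for all large $k$,
\[
a_k\in\N,\qquad a_{k-m}+a_{k+m}\leq2a_k,\qquad a_{k+1}\leq a_k+D.
\]
Then $(a_k)_k$ is uniformly semi-arithmetic with period $m$.
\end{lemma}

\begin{proof}
For large $k$, the integers $\delta_k=a_{k+m}-a_k$ satisfy
$\delta_{k+m}\leq\delta_k$. They are non-negative, because $\delta_k<0$ would
give $a_{k+jm}\leq a_k-j$ for every $j\geq0$. Hence on each residue class
$r\in\Z/m\Z$ they are eventually equal to a constant $d_r\in\N$, and
$a_k/k\to d_r/m$ along that class. We finish as in \cite[Lemma 2.5]{Jaspars}.
Dividing $a_{k+1}\leq a_k+D$ by $k$ gives $d_{r+1}\leq d_r$ in the limit, for
every $r\in\Z/m\Z$. So all the $d_r$ are equal.
\end{proof}

\section{Derivation trees}

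Write $A^*$ for the set of words in a finite alphabet $A$, and $\varepsilon$ for
the empty word.

\begin{defn}
A \emph{grammar} over $A$ consists of a finite set of \emph{variables}, a
\emph{start variable} $v_0$, and a finite set $P$ of \emph{rules}
$v\to z_1\cdots z_r$ with $r\geq0$. Here $v$ is a variable, the \emph{head} of
the rule, and each $z_j$ is a letter or a variable. An occurrence of a variable
$v'$ on the right is a \emph{slot of type $v'$}.

A \emph{$v$-tree} is defined recursively as a copy of a rule with head $v$,
with a $v'$-tree placed in each slot of type $v'$, for every $v'$. Its
\emph{yield} is the right-hand side of that rule, with each slot replaced by
the yield of the tree in it. A \emph{derivation tree} is a $v_0$-tree. A subset
of $A^*$ is \emph{context-free} if it is the set of yields of the derivation
trees of some grammar.
\end{defn}

The \emph{tally} of a derivation tree is the vector $x\in\N^P$ recording how
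many copies of each rule it contains. Every copy except the root fills exactly
one slot. So if $\sigma_v(\rho)$ denotes the number of slots of type $v$ in the
rule $\rho$, then for every variable $v$,
\begin{equation}\label{E:balance}
\sum_{\rho\text{ with head }v}x(\rho)-\sum_{\rho\in P}\sigma_v(\rho)\,x(\rho)
=\begin{cases}1&\text{if }v=v_0,\\0&\text{otherwise.}\end{cases}
\end{equation}

The following partial converse is an analogue for trees of Euler's theorem on
trails. It is known from the work of Esparza \cite{Esparza} and of Verma, Seidl
and Schwentick \cite{VSS}. The proof below adapts the last-exit rule of van
Aardenne-Ehrenfest and de Bruijn \cite{AEB}.

\begin{lemma}\label{L:assembly}
If $y\in\N^P$ satisfies \eqref{E:balance} and has the same support as some
tally $x$, then $y$ is a tally.
\end{lemma}

\begin{proof}
Lay out $y(\rho)$ copies of each rule $\rho$, and one extra slot of type $v_0$,
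the \emph{root slot}. Call a copy \emph{loose} until it is placed in a slot. By
\eqref{E:balance}, there are as many loose copies with head $v$ as empty slots
of type $v$. Placing a copy in a slot of matching type preserves this equality.

List the heads of the copies as $v_0,\dots,v_q$, in order of the least depth at
which they occur in a fixed tree with tally $x$. For each $i\geq1$, some rule in
that tree has a slot of type $v_i$ and a head $v_j$ with $j<i$. We have laid out
a copy of this rule; \emph{reserve} one slot of type $v_i$ in it. For $i=0$,
reserve the root slot.

As long as the root slot is empty, the loose copies outnumber the empty slots
inside copies, so some loose copy has no empty slot. Place it in an empty slot
of matching type, using the reserved slot only if there is no other. Repeat
until the root slot is filled.

We now show by induction on $i$ that no copy with head $v_i$ is still loose. The
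reserved slot of type $v_i$ is filled: either it is the root slot, or it belongs
to a copy with an earlier head, which has been placed and so has no empty slot.
It was the last slot of its type to be filled, so no loose copy with head $v_i$
remains.

Thus every copy is placed and every slot is filled. Apart from the one in the
root slot, each copy sits in a copy placed later than itself. The copies
therefore form a single derivation tree, whose tally is $y$.
\end{proof}

The next proposition is the source of the concavity. Fix a linear map
$\lambda\colon\Z^P\to\Z^n$ with $n\geq1$, and say that $x\in\Z^P$ has
\emph{degree} $k$ if $\lambda(x)=(k,\dots,k)$.

\begin{prop}\label{P:midpoint}
Suppose that a tally $x_k$ of degree $k$ is given for every large $k$. Then
there is an integer $m\geq1$ such that, for all large $k$, the vector $x_k$ is
the midpoint of two tallies of degrees $k-m$ and $k+m$.
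\end{prop}

\begin{proof}
Call $h\in\Z^P$ a \emph{shift} if it has a positive degree and satisfies the
equations \eqref{E:balance} with all right-hand sides replaced by $0$. For
example, $x_k-x_l$ is a shift when $l<k$. For each set $J\subseteq P$ which
contains the support of some shift, choose one such shift $h_J$. There are
finitely many $J$, so after multiplying the $h_J$ by positive integers we may
assume that they all have the same degree $m$. Let $N$ be an integer exceeding
the absolute values of all their entries.

Truncate each $x_k$ by lowering to $N$ every entry greater than $N$. Only
finitely many truncations are possible. Hence, for every large $k$, there is an
$l<k$ such that $x_l$ and $x_k$ have the same truncation. The shift $x_k-x_l$ is
then supported in
\[
J=\{\rho\in P: x_k(\rho)\geq N\},
\]
and so $h_J$ is defined. The vectors $x_k\pm h_J$ satisfy \eqref{E:balance},
agree with $x_k$ outside $J$, and are positive on $J$. By
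Lemma~\ref{L:assembly} they are tallies, and their degrees are $k\pm m$.
\end{proof}

\section{Cancellation in groups}\label{S:groups}

Given a word $w$ in the generators $S$ of a group, let $\kappa(w)$ be the least
number of letters whose deletion leaves a word representing $1$. The following
fact is stated in \cite{BGKM}. The arXiv version of that paper notes that its
general argument is incomplete and refers to an erratum, so we verify the cases
that we need.

\begin{prop}\label{P:cancel}
Let $G$ be a free group with basis $X$, or a Coxeter group with standard
generating set $X$, and let $S=X^{\pm1}$. If a word $w$ in $S$ represents $g$,
then $\kappa(w)=\|g\|_S$.
\end{prop}

\begin{proof}
The identity $usu'=(usu^{-1})uu'$ gives $\|g\|_S\leq\kappa(w)$. For the reverse
inequality we may take $X$ finite, since $w$ and a shortest factorisation of $g$
involve only finitely many generators.

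Let $G$ be free. Clearly $\kappa(uss^{-1}u')\leq\kappa(uu')$. Conversely,
consider an optimal deletion from $uss^{-1}u'$. If both or neither of the letters
$s,s^{-1}$ survive, its restriction to $uu'$ works. If exactly one survives, that
letter cancels against a letter of $u$ or $u'$ during free reduction. Deleting
the latter as well gives a deletion of the same size that works for $uu'$. Hence
$\kappa(w)$ depends only on $g$. Now take
$w=u_1s_1u_1^{-1}\cdots u_\ell s_\ell u_\ell^{-1}$ with $\ell=\|g\|_S$, and
delete $s_1,\dots,s_\ell$.

Let $G$ be a Coxeter group. Dyer \cite[Theorem 1.1]{Dyer} proved that
$\kappa(w)=\|g\|_S$ when $w$ is reduced. We also use the strong exchange property
\cite[Theorem 1.4.3]{BB}: if $t$ is a conjugate of a generator and $tg$ has
smaller word length than $g$, then any word for $g$ becomes a word for $tg$ upon
deleting a suitable letter. Argue by induction on $\|g\|_S$, the case $g=1$ being
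clear. In a reduced word for $g\neq1$, delete one of the $\|g\|_S$ letters
supplied by Dyer's theorem. The result represents an element $tg$ of smaller word
length with $\|tg\|_S<\|g\|_S$. Deleting a letter of $w$ therefore gives a word
$w'$ for $tg$, and $\kappa(w)\leq1+\kappa(w')=1+\|tg\|_S\leq\|g\|_S$.
\end{proof}

The second fact is the easy half of the theorem of Muller and Schupp \cite{MS},
and the proof is a version of their triangulation argument.

\begin{lemma}\label{L:MS}
If $A$ is a finite subset of a virtually free group $G$, then the words in $A$
which represent $1$ form a context-free language.
\end{lemma}

\begin{proof}
We may assume that $A$ generates $G$. Then $G$ has a free subgroup $F$ of finite
index and finite rank. Write each $g\in G$ as $\bar gt$, with $\bar g\in F$ and
$t$ in a fixed set of coset representatives. Let $\dist(g,h)$ be the distance
from $\bar g$ to $\bar h$ in the Cayley tree of $F$. Since
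$\dist(g,gs)=\dist(t,ts)$, there is a constant $C$ with $\dist(g,gs)\leq C$ for
all $g\in G$ and $s\in A$. The set $V=\{g^{-1}h:\dist(g,h)\leq2C\}$ is finite and
contains $A\cup\{1\}$. Take variables $[u]$ for $u\in V$, the start variable
$[1]$, and the rules
\[
[1]\to\varepsilon,\qquad [s]\to s\quad(s\in A),\qquad
[uu']\to[u][u']\quad(u,u',uu'\in V).
\]
The yield of any $[u]$-tree represents $u$.

Conversely, let $s_1\cdots s_r$ represent $1$, and put $h_i=s_1\cdots s_i$. We
claim that if $i\leq j$ and $\dist(h_i,h_j)\leq2C$, then $s_{i+1}\cdots s_j$ is
the yield of an $[h_i^{-1}h_j]$-tree. The case $(i,j)=(0,r)$ proves the lemma.
The claim is clear for $j-i\leq1$. Otherwise, by induction, it suffices to find
$l$ with $i<l<j$ such that $h_l$ is within $2C$ of both $h_i$ and $h_j$. If
$\dist(h_i,h_j)\leq C$, take $l=i+1$. If not, consider the midpoint of the
segment from $\bar h_i$ to $\bar h_j$. As we are in a tree, the path joining
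$\bar h_i,\bar h_{i+1},\dots,\bar h_j$ by segments passes through this point,
which is therefore within $C/2$ of some $\bar h_l$. Both ends are more than $C/2$
and at most $C$ from the midpoint, so this $l$ works.
\end{proof}

\section{Multivariate concavity}

For $\LL\subseteq A^*$ and $w\in A^*$, let $\|w\|_\LL$ be the least number of
letters whose deletion from $w$ leaves a word of $\LL$, or $\infty$ if there is no
such deletion. We can now prove the general form of Jaspars's theorem.

\begin{theorem}[{\cite[Theorem 5.1]{Jaspars}}]\label{T:CFL}
Let $\LL\subseteq A^*$ be context-free, and let $w_1,\dots,w_n\in A^*$. Then
$a_k=\|w_1^k\cdots w_n^k\|_\LL$ is uniformly semi-arithmetic. Unless every $a_k$
is infinite, $a_k/k$ converges to the rational number $d/m$, where $m$ is the
period and $d$ the difference.
\end{theorem}

\begin{proof}
Write $w_1\cdots w_n=s_1\cdots s_D$ with $s_p\in A$. If $D=0$, the sequence is
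constant, so we may assume that $n\geq1$ and that no $w_i$ is empty. Deleting one
copy of each $w_i$ shows that $a_{k+1}\leq a_k+D$. Hence either every $a_k$ is
infinite, and we are done, or $a_k$ is finite for all large $k$. In the latter
case, by Lemma~\ref{L:concave}, it remains to prove \eqref{E:concave}. We first
modify a grammar for $\LL$ in two standard ways, due to Aho and Peterson \cite{AP}
and to Bar-Hillel, Perles and Shamir \cite{BPS} respectively.

\smallskip
\noindent\emph{Recording the deletions.}
Add a variable $e$, and replace each rule $v\to z_1\cdots z_r$ by
$v\to ez_1e\cdots ez_re$. Then add the rules $e\to\varepsilon$ and $e\to se$ for
$s\in A$. Give the rules $e\to se$ \emph{cost} $1$ and all others cost $0$. The
$e$-trees insert arbitrary words before, between and after the letters of a word
of $\LL$, at a cost of $1$ per letter. So $\|w\|_\LL$ is the least total cost of a
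derivation tree with yield $w$.

\smallskip
\noindent\emph{Recording the exponents.}
Form a directed graph on the vertices $1,\dots,D+1$. It has an edge $p\to p+1$ for
each $p\leq D$, and for each $i$ an edge from the last position of $w_i$ in
$s_1\cdots s_D$ back to its first position. Label every edge leaving $p$ by $s_p$.
The walks from $1$ to $D+1$ correspond to the tuples $(k_1,\dots,k_n)$ of positive
integers, where $k_i$ counts the steps leaving the last position of $w_i$. Such a
walk spells $w_1^{k_1}\cdots w_n^{k_n}$.

Now define a grammar whose letters are the edges. Its variables are the triples
$[p,v,q]$, with $v$ a variable of the previous grammar and $p,q$ vertices, and it
starts at $[1,v_0,D+1]$. Take any previous rule $v\to z_1\cdots z_r$, and any
vertices $p_0,\dots,p_r$ such that $p_{j-1}\to p_j$ is an edge labelled $z_j$
whenever $z_j$ is a letter. These give a rule of the same cost,
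\[
[p_0,v,p_r]\to z_1'\cdots z_r',\qquad
z_j'=\begin{cases}
\text{the edge from $p_{j-1}$ to $p_j$}&\text{if $z_j$ is a letter,}\\
[p_{j-1},z_j,p_j]&\text{if $z_j$ is a variable.}
\end{cases}
\]
By induction on trees, a $[p,v,q]$-tree amounts to a previous $v$-tree together
with a walk from $p$ to $q$ spelling its yield. The yield of the $[p,v,q]$-tree
is that walk.

\smallskip
\noindent\emph{The inequality.}
For a derivation tree of this last grammar, both the total cost and the number of
uses of each edge are linear in the tally $x$. Write $c(x)$ for the cost and
$\lambda(x)=(k_1,\dots,k_n)$ for the tuple of the walk. With degree defined by
this linear map $\lambda$, we have shown that for $k\geq1$,
\[
a_k=\inf\{c(x): x\text{ is a tally of degree }k\}.
\]
For each large $k$, choose a tally $x_k$ attaining the infimum.
Proposition~\ref{P:midpoint} gives an $m\geq1$ such that, for all large $k$, we
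have $2x_k=y+y'$ with $y$ and $y'$ tallies of degrees $k-m$ and $k+m$. Therefore
\[
a_{k-m}+a_{k+m}\leq c(y)+c(y')=2c(x_k)=2a_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Represent each $g_i$ by a word $w_i$ in $S$. Let $A$ be the finite set of letters
in these words, and let $\LL\subseteq A^*$ consist of the words representing $1$.
It is context-free by Lemma~\ref{L:MS}, and Proposition~\ref{P:cancel} gives
\[
\|g_1^k\cdots g_n^k\|_S=\|w_1^k\cdots w_n^k\|_\LL<\infty.
\]
Now apply Theorem~\ref{T:CFL}.
\end{proof}

\end{document}
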